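\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{A direct proof of strong normalization modulo equations in the
Calculus of Algebraic Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui stated conditions under which $\beta$-reduction and rewriting
modulo equations terminate in the Calculus of Algebraic Constructions.
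As printed, the statement is false, even for commutativity alone or
associativity alone. We add a hypothesis that concerns only the
equations between higher-order symbols, and give a short proof of the
resulting theorem, reducibility model included. The proof covers
type-level rules and duplicating first-order rules, and it relaxes the
linearity of equations.
\end{abstract}

\section{Introduction}

The Calculus of Algebraic Constructions (CAC) \cite{b01,b05} adds to
the Calculus of Constructions \cite{ch} symbols defined by rewrite
rules, on types as well as on objects. The main theorem of \cite{b03}
asserts that the termination conditions for CAC remain sufficient
modulo a set of equations, provided that the equations are linear, have
finite classes and satisfy the General Schema.

That theorem cannot be proved as stated. Its author later reported an
error and kept the claim only for a smaller relation, in which
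higher-order rules use matching modulo the equations
\cite[Section~6]{b07}. Section~\ref{sec-cond} gives three
counterexamples, two of which apply to the smaller relation too. What
is missing is that equations between higher-order symbols must preserve
the measure of the induction. A requirement of this nature appears in
the simply typed treatment of \cite{b16}.

In this paper, we prove the theorem for the original relation, with an
additional hypothesis on those equations. The hypothesis is void when
all equations are first-order, as with associativity and commutativity
on natural numbers. The proof in \cite{b03} describes changes to a
separate reducibility proof. Ours assumes only elementary metatheory,
and it simplifies the argument in three ways.
\begin{itemize}
\item We take $\beta$-steps modulo the equations too. No commutation of
$\beta$ with the equations is then needed.
\item For first-order symbols, we measure aliens by their reduction
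heights and replace them all by one variable. This removes the
multisets of equivalence classes and the two lexicographic inductions
of \cite{b03}.
\item We interpret defined predicates by the least partial table closed
under their rules. This needs neither normal forms nor an ordering on
arguments. That the table is large enough comes out of the induction
used for function symbols.
\end{itemize}

The tools are borrowed. Candidates are Girard's \cite{girard}, and the
outline of the interpretation follows \cite{geuvers,b05}, with
Mendler's treatment of inductive types \cite{mendler}. Partial
interpretations are used in \cite{mw} and, as least fixpoints for
type-level rewriting without polymorphism, in \cite{bgh}. Caps and
aliens come from work on modularity \cite{rus,jo}.
Lemma~\ref{lem-nf} is essentially in \cite{bg,dou}; we prove it with
Takahashi's complete developments \cite{tak}.

\section{The Calculus of Algebraic Constructions}

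Terms are given by
\[ t ::= \star \mid \Box \mid x \mid f \mid [x:t]t \mid t\,t \mid (x:t)t. \]
A symbol $f$ has an arity $\alpha_f$ and a closed type
$\tau_f=(\vec x:\vec T)U$ with $|\vec x|=\alpha_f$. We call $U$ its
\emph{output type} and write $\Gamma_f$ for $\vec x:\vec T$. An
application $f\vec t$ is \emph{full} if $|\vec t|=\alpha_f$ and
\emph{partial} if $|\vec t|<\alpha_f$. \emph{Algebraic} terms are built
from variables by full applications.

A \emph{rule} $f\vec l\to r$, \emph{headed} by $f$, has an algebraic
left-hand side that contains the free variables of $r$. We fix a set
$\cR$ of rules. A symbol is \emph{defined} if it heads one of them, and
\emph{constant} otherwise.

The typing rules are (ax), (var), (weak), (prod), (abs), (app) and
(conv), as in the Calculus of Constructions, together with (symb),
which derives $\vdash f:\tau_f$ from $\vdash\tau_f:s$. The side
condition of (conv) is joinability $\downarrow$ for the relation $\to$
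of the next section. We write $\sigma:\Gamma\leadsto\Delta$ if
$\Delta\vdash x\sigma:x\Gamma\sigma$ for all $x\in\dom(\Gamma)$.

When a rule $f\vec l\to r$ is under discussion, $\vec x,\vec T,U$ refer
to $\tau_f$, and $\gamma=\{\vec x\mapsto\vec l\}$. As in \cite{b03},
rules meet the subject reduction conditions of \cite{b01}. Each comes
with an environment $\Gamma$ and a substitution $\rho$ on the variables
of $\vec l$ outside $\Gamma$, such that $f\vec l\rho$ and $r$ have type
$U\gamma\rho$ in $\Gamma$, and:
\begin{itemize}
\item[(S)] if $f\vec l\sigma$ is typable in $\Delta$, then
$\sigma:\Gamma\leadsto\Delta$ and $x\sigma\downarrow x\rho\sigma$ for
all $x$.
\end{itemize}

We use the elementary metatheory freely \cite{bfg,b05}: substitution,
subject reduction, and uniqueness of types up to conversion. Typable
terms divide into objects, predicates (among them the types) and kinds
$(\vec x:\vec T)\star$. A product is convertible neither to $\star$ nor
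to $C\vec v$ with $C$ constant. None of these facts depends on
normalization.

\section{Rewriting Modulo}

Let $\cE$ be a symmetric set of rules, called \emph{equations}. It is
\emph{balanced} if each variable occurs equally often on the two sides
of each equation. Linear equations are balanced. Put
\[ {\sim}={\to_\cE^*},\qquad
   {\to}={\to_\beta}\cup{\to_\cR}\cup{\to_\cE},\qquad
   {\succ}={\sim}\,({\to_\beta}\cup{\to_\cR}). \]
The relation ${\to_\beta}\cup{\sim\to_\cR}$ of \cite{b03} is included
in $\succ$. Let $\SN$ be the set of terms that start no infinite
$\succ$-sequence. It is closed under $\to$ and under subterms.

The \emph{height} of $t\in\SN$ is the ordinal
$h(t)=\sup\{h(u)+1\mid t\succ u\}$. The $\sim$-classes will be finite,
so we can also put $\|t\|=(h(t),n)$, where $n$ is the largest size of a
term $\sim$-equivalent to $t$. These pairs are ordered
lexicographically. Since $\sim$ and $\succ$ are closed under contexts:
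\begin{itemize}
\item[(N)] $h$ and $\|\cdot\|$ are invariant under $\sim$ and decrease
along $\succ$. If $u$ is a strict subterm of $t$, then $h(u)\le h(t)$
and $\|u\|<\|t\|$.
\end{itemize}

\section{Conditions of strong normalization}
\label{sec-cond}

We first fix the notions for which \cite{b03} relies on \cite{b01,b05}.

\paragraph{Inductive types.}
Constant predicate symbols carry a well-founded quasi-ordering, and
each such $C$ has a set $\Mon(C)$ of monotone predicate arguments.
Polarity is reversed in the domain of a product. It is preserved in the
codomain, in the body of an abstraction, in the function part of an
application and in monotone arguments. Other positions are neither
positive nor negative.

A \emph{constructor} of $C$ is any symbol
$c:(\vec y:\vec U)C\vec v$ with output type $C\vec v$, defined or not.
It has a set $\Acc(c)$ of accessible arguments, and for $j\in\Acc(c)$:
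\begin{itemize}
\item[(I1)] the predicate symbols of $U_j$ are constant and $\le C$,
and those equivalent to $C$ occur only positively;
\item[(I2)] each predicate variable free in $U_j$ is some $v_i$, and
for $i\in\Mon(C)$, $v_i$ is a variable occurring only positively in
$U_j$.
\end{itemize}
The symbol $C$ is \emph{primitive} if it is not polymorphic and all
these $U_j$ have the form $C'\vec w$ with $C'$ primitive.

For a given rule, an \emph{access step} is
\[ (c\vec u:C\vec v\delta\rho)\ \rhd\ (u_j:U_j\delta\rho),\qquad
   j\in\Acc(c),\quad \delta=\{\vec y\mapsto\vec u\}. \]
It is \emph{strictly positive} if $U_j=(\vec z:\vec W)C'\vec w$, where
$C'$ is equivalent to $C$ and no symbol equivalent to $C$ occurs in
$\vec W,\vec w$.

\paragraph{The General Schema.}
All symbols carry a well-founded quasi-ordering, the
\emph{precedence}. The \emph{closure} $\vdash_c$ of a rule
$f\vec l\to r$ is typing over $\Gamma$ with restricted symbols. A
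variable of $\Gamma$, or a symbol smaller than $f$, may be used once
its type has been derived in the closure. A symbol
$g:(\vec y:\vec U)V$ equivalent to $f$ may be used only in a
\emph{recursive call} $g\vec y\delta:V\delta$. The premises of such a
call are $\tau_g:s$ and the typed arguments $y_k\delta:U_k\delta$,
which must be smaller than the typed arguments $l_i:T_i\gamma\rho$.

Arguments are compared according to the \emph{status} of the class of
$f$. This is a lexicographic sequence of \emph{blocks} of positions,
each block being read as a multiset. An ordinary block uses the strict
subterm relation. A \emph{structural} block, whose positions have
declared types of the form $C\vec v$, uses the stronger ordering
mentioned in \cite{b03}. There,
$(t:T)>(u\vec e:V\{\vec z\mapsto\vec e\})$ if one or more strictly
positive steps lead from $(t:T)$ to $(u:(\vec z:\vec W)V)$, with $V$ of
the form $C'\vec w$, and $\vec e:\vec W$ is derived in the closure. We
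count these derivations among the premises of the call.

A rule satisfies the \emph{General Schema} if
$\vdash_c r:U\gamma\rho$ and each $x\in\dom(\Gamma)$ is accessible,
that is, $(l_i:T_i\gamma\rho)\rhd^*(x:x\Gamma)$ for some $i$. For an
equation $f\vec l=g\vec m$, write $\tau_g=(\vec x':\vec T')U'$ and
$\gamma'=\{\vec x'\mapsto\vec m\}$. The first requirement is then
replaced by $\vdash_c m_i:T'_i\gamma'\rho$ for all $i$. This puts every
variable of the equation in $\Gamma$, so $\rho$ is trivial.

A rule is \emph{safe} if the terms $l_i\rho$, for $x_i$ a predicate
variable, are distinct variables declared in $\Gamma$ with kinds
$T_i\gamma\rho$. It is \emph{small} if each predicate variable free in
$r$ is some $l_i$. It is \emph{non-duplicating} if no variable occurs
more often in $r$ than in $\vec l$.

\paragraph{The conditions of \cite{b03}.}
The symbols are split into first-order ones $\cF_1$, whose output types
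are $\star$ or primitive, and higher-order ones $\cF_\omega$. The rules
split into $\cR_1$ and $\cR_\omega$ according to their heads. Call a
set $\cG$ of symbols \emph{algebraic} if the rules and equations headed
in $\cG$ consist of algebraic terms over $\cG$, and $\sim\to_\cR$
terminates on such terms.
\begin{itemize}
\item[(A1)] If there are rules on predicate symbols, $\to$ is
confluent.
\item[(A2)] $\cF_1$ is algebraic. If $\cR_\omega\neq\emptyset$, the
rules of $\cR_1$ are non-duplicating.
\item[(A3)] The rules of $\cR_\omega$ are safe and satisfy the General
Schema.
\item[(A4)] The rules on predicate symbols are small, satisfy the
General Schema and have no critical pair.
\item[(A5)] No equation is headed by a predicate symbol. The equations
are linear, satisfy the General Schema and have finite $\sim$-classes.
\end{itemize}
In (A4), we compute critical pairs against both rules and equations,
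after renaming apart the repeated variables in the left-hand sides of
predicate rules. This changes nothing for left-linear rules. For the
others it is a restriction, and some such reading is implicit in
\cite{b03}, where at most one rule must match: modulo $k=k'$, the term
$Fkk$ matches both $Fxx$ and $Fkk'$. We do not treat the alternatives
to (A4) to which a footnote of \cite{b03} alludes.

\begin{proposition}
Conditions (A1)--(A5) do not imply that
${\to_\beta}\cup{\sim\to_\cR}$ terminates on typable terms.
\end{proposition}

\begin{proof}
Let $ord$ have constructors $0$, $s$ and
$lim:(nat\Rightarrow ord)\Rightarrow ord$. It is not primitive, so the
symbols with output type $ord$ are higher-order. Take
$+:ord\Rightarrow ord\Rightarrow ord$ above $s$, with both arguments
accessible. Consider three separate systems.
\begin{enumerate}
\item Commutativity of $+$, and the rule $(s\,x)+y\to x+(s\,y)$ with
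left-to-right lexicographic status. Then
$0+(s\,0)\sim(s\,0)+0\to_\cR 0+(s\,0)$.
\item Associativity of $+$, and the rule $(x+y)+z\to x+x$ with multiset
status. For $u=0+0$, we get $u+u\sim(u+0)+0\to_\cR u+u$.
\item The equation $f\,a=f\,b$ and the rule $a\to b$, where $a,b:ord$
and $f:ord\Rightarrow ord$, with precedence $f>a>b$. Then
$f\,b\sim f\,a\to_\cR f\,b$.
\end{enumerate}
There are no first-order or predicate rules and no predicate variables.
The equations are linear and have finite classes. The recursive calls
decrease, since $(x,s\,y)<(s\,x,y)$ in the first system, and
$\{x,x\}<\{x+y,z\}$, $\{x,y\}<\{x,y+z\}$ and $\{y,z\}<\{x+y,z\}$ in the
second. So (A1)--(A5) hold.\qed
\end{proof}

The first two loops take place at the root. They are therefore also
loops for rewriting with matching modulo $\cE$.

\begin{definition}[Compatibility]
$\cE$ is \emph{compatible} if the following two conditions hold. First,
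every equation $f\vec l=g\vec m$ with $f\in\cF_\omega$ is safe, $f$ and
$g$ are equivalent in the precedence, and $U\gamma$ and $U'\gamma'$
differ at most by conversion of object subterms. Second, every
precedence class of higher-order symbols satisfies (P) or (Q):
\begin{itemize}
\item[(P)] In each equation headed in the class, the typed arguments
$m_i:T'_i\gamma'$ are a permutation of the $l_i:T_i\gamma$ that
preserves each block.
\item[(Q)] The class is included in an algebraic set with
non-duplicating rules. The recursive calls used to check the General
Schema for its rules and equations are subterms of $r$ or of the $m_i$.
\end{itemize}
\end{definition}

A class without equations satisfies (P), so compatibility is automatic
when all equations are first-order.

\begin{theorem}[Strong normalization]
\label{thm-main}
Assume (A1)--(A5), with ``linear'' weakened to ``balanced'', and assume
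that $\cE$ is compatible. Then $\succ$, and hence
${\to_\beta}\cup{\sim\to_\cR}$, terminates on typable terms.
\end{theorem}

Condition (P) covers commutativity with multiset status. Condition (Q)
covers, for example, polymorphic finite multisets: $union\,A$ is
associative and commutative,
$add\,A\,x\,(add\,A\,y\,S)=add\,A\,y\,(add\,A\,x\,S)$, and
\[ union\,A\,(empty\,A)\,S\to S,\qquad
   union\,A\,(add\,A\,x\,S)\,S'\to add\,A\,x\,(union\,A\,S\,S'). \]
These three symbols form an algebraic set. To see this, read $empty$,
$add$ and $union$ as the identity, the sum and the product of their
arguments, over the integers $\ge2$.

\section{Strong normalization proof}

We now assume the hypotheses of Theorem~\ref{thm-main}.

\subsection{Algebraic symbols}

A redex of $\cR_1$ has type $\star$ or a primitive type. So, in a
typable term, it is never applied to an argument. We write $\nf(t)$ for
the $\beta$-normal form of $t$.

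\begin{lemma}
\label{lem-nf}
Let $X$ be $\cR_1$ or $\cE$, and let $t,u$ be typable and strongly
$\beta$-normalizing. If $t\to_X u$, then $\nf(t)\to_X^*\nf(u)$.
\end{lemma}

\begin{proof}
Let $\rightrightarrows$ be the least reflexive relation that is
compatible with term formation and has
$l\sigma\rightrightarrows r\sigma'$ whenever $l\to r\in X$ and
$\sigma\rightrightarrows\sigma'$. It lies between $\to_X$ and
$\to_X^*$, and is closed under substitution of related terms. Define
$t^\circ$ by $(([x:A]b)a)^\circ=b^\circ\{x\mapsto a^\circ\}$, and
homomorphically on other terms.

By induction, $t\rightrightarrows u$ implies
$t^\circ\rightrightarrows u^\circ$ for typable $t$. In the case of a
rule, $(l\sigma)^\circ=l\sigma^\circ$ and
$(r\sigma')^\circ=r\sigma'^\circ$, because $l$ and $r$ are algebraic.
In the case $ab\rightrightarrows a'b'$, the term $a$ is not an
$\cR_1$-redex, and equations produce no abstraction. So both terms are
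$\beta$-redexes or neither is, and the induction hypothesis applies.
The other cases are immediate. Iterating $(\cdot)^\circ$ reaches both
normal forms.\qed
\end{proof}

\begin{lemma}
\label{lem-alg}
Let $\cG$ be algebraic. Assume that its rules are non-duplicating, or
that $\cG=\cF_1$ and $\cR_\omega=\emptyset$. Then a typable full
application $f\vec t$ with $f\in\cG$ and $\vec t\in\SN$ is in $\SN$.
\end{lemma}

\begin{proof}
Write a term $t$ as $K[a_1,\ldots,a_n]$, where $K$ is the largest
algebraic context over $\cG$. The $a_i$ are its \emph{aliens}, and its
\emph{cap} is $K[z,\ldots,z]$ for a fixed variable $z$. When the aliens
are in $\SN$, let $M(t)$ be the multiset of their heights. There are
three sorts of $\to$-steps, and all keep the aliens in $\SN$.
\begin{enumerate}
\item A step in $K$ uses a rule or equation over $\cG$, and induces the
same step on the cap. It creates no new alien. An equation preserves
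$M$, being balanced, and a non-duplicating rule does not increase it.
\item An $\cE$-step in an alien yields an alien, since an equation has
both heads in $\cG$ or neither. It preserves $M$ and the cap.
\item A $\beta$- or $\cR$-step $a\to a'$ in an alien replaces $a$ by
the aliens of $a'$. Their heights are at most $h(a')<h(a)$, so $M$
decreases.
\end{enumerate}
Suppose that $f\vec t$ starts a $\to$-sequence with infinitely many
$\beta$- or $\cR$-steps. As $M$ cannot decrease forever, infinitely
many of them are $\cR$-steps of the first sort. We extract an infinite
$\sim\to_\cR$-sequence of algebraic terms over $\cG$, which is a
contradiction.

If the rules are non-duplicating, $M$ never increases. Steps of the
third sort then eventually stop, and the caps form the required
sequence.

In the other case, take the caps of the terms
$\nf(t)=K[\nf(a_1),\ldots,\nf(a_n)]$. A $\beta$-step leaves $\nf(t)$
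unchanged, and an $\cR$-step in $K$ induces one $\cR$-step on its cap.
By Lemma~\ref{lem-nf}, any other step induces a sequence of $\cR_1$- or
$\cE$-steps on $\nf(t)$. Each of these rewrites the cap or leaves it
unchanged, because an $\cR_1$-redex is neither an alien nor applied to
an argument.\qed
\end{proof}

\subsection{Interpretation of types}

Fix an infinite environment $\Omega$ with infinitely many variables of
each of its types and kinds. From now on, sets of terms contain only
terms typable in $\Omega$, and $t:A$ means $\Omega\vdash t:A$. Let
$\approx$ be the congruence generated by $\to$ on these terms, and
$[t]$ the class of $t$. Convertible terms have the same types, and
convertible types have the same inhabitants.

A term is \emph{neutral} unless it is an abstraction, a partial
application of a symbol or a full application of a constructor.
Neutrality is invariant under $\sim$. Indeed, both sides of a
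first-order equation are constructor terms, and a higher-order equation
is safe and preserves the output type. A \emph{candidate} is a subset
of $\SN$ that is closed under $\to$ and contains each neutral term
whose $\succ$-reducts it all contains. Candidates contain the
variables, and form a complete lattice $\Cand$ with top element $\SN$.

The set $\cD_A$ of \emph{values} is $\{\bullet\}$ if $A$ is a type, and
$\Cand$ if $A$ is a sort. For a kind $(x:U)K$, it is the set of partial
functions from pairs $([u],S)$ with $S\in\cD_U$ to $\cD_K$. It is
unaffected by substitution and conversion. In these three cases, $\top$
denotes $\bullet$, $\SN$ and the total function with constant value
$\top$. We often write $(u,S)$ for $([u],S)$.

A \emph{valuation} $\eta$ of $\Delta$ gives each variable $x$ a term
$x\eta$ and a value in $\cD_{x\Delta}$, the terms forming a
substitution $\Delta\leadsto\Omega$. Given values $I_F$ for the
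predicate symbols, we define the value $\I t_\eta$ by induction on $t$,
and put $\pr t_\eta=(t\eta,\I t_\eta)$. Objects have value $\bullet$,
sorts have value $\SN$, a predicate variable has the value given by
$\eta$, and:
\begin{align*}
\I F_\eta&=I_F, \qquad\qquad \I{Pu}_\eta=\I P_\eta\pr u_\eta,\\
\I{[x:U]P}_\eta&=\big(a\mapsto\I P_{\eta[x\mapsto a]}\big)
  \text{, defined on the classes of the } a\in\El(U)_\eta,\\
\I{(x:U)V}_\eta&=\{t\in\SN\mid \text{if } t:((x:U)V)\eta \text{, then}\\
&\qquad\quad tu\in\I V_{\eta[x\mapsto(u,S)]}
  \text{ for all }(u,S)\in\El(U)_\eta\},\\
\El(A)_\eta&=\{(t,S)\mid t:A\eta,\ t\in\I A_\eta,\ S\in\Val(A)_\eta\}.
\end{align*}
Here $\Val(A)_\eta=\cD_A$ for a type or a sort. For a kind $(x:U)K$, it
consists of the functions that are defined at each $a\in\El(U)_\eta$,
with result in $\Val(K)_{\eta[x\mapsto a]}$. Note that $\top$ always
belongs to $\Val(A)_\eta$.

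An application outside the domain of a function \emph{fails} and
returns $\top$. So does the use of a missing $I_F$, which can happen in
arity $0$. We say that $t$ is \emph{clean} at $\eta$ if its evaluation
meets no failure; under a binder $x:U$, this concerns $U$ and every
$a\in\El(U)_\eta$. Objects are always clean. Finally,
$\eta\models\Delta$ means that $\pr x_\eta\in\El(x\Delta)_\eta$ for all
$x\in\dom(\Delta)$.

\begin{lemma}
\label{lem-basic}
\begin{itemize}
\item[(a)] $\I t_\eta$, $\El(t)_\eta$ and cleanness depend on $\eta$
only through the classes of its terms and the values of the predicate
variables free in $t$. They depend on the object subterms of $t$ only
up to conversion.
\item[(b)] Let $\delta$ be well typed and let $\eta'$ map each $x$ to
$\pr{x\delta}_\eta$. Then $\I{t\delta}_\eta=\I t_{\eta'}$, and likewise
for $\Val$ and $\El$. If $t$ is clean at $\eta'$, and $x\delta$ is
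clean at $\eta$ for each $x$ free in $t$, then $t\delta$ is clean at
$\eta$.
\item[(c)] The value of a type or kind is a candidate.
\end{itemize}
\end{lemma}

\begin{proof}
By induction on the term, simultaneously with the definition. Items (a)
and (b) can be read off the clauses, and (a) shows that the clause for
abstractions is well defined.

In (c), only products need an argument. Closure under $\to$ is
inherited from $\I V$. Let $t$ be neutral, of the product type, with
all its $\succ$-reducts in $\I{(x:U)V}_\eta$. For
$(u,S)\in\El(U)_\eta$, we show that
$tu\in R=\I V_{\eta[x\mapsto(u,S)]}$ by induction on $h(u)$. The term
$tu$ is neutral, and up to $\sim$ its $\succ$-reducts are the $t'u$
with $t\succ t'$ and the $tu'$ with $u\succ u'$. The former are in $R$
by assumption. The latter are in $R$ by the induction hypothesis and
(a).\qed
\end{proof}

\subsection{Interpretation of predicate symbols}

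\paragraph{Constant symbols.}
Order candidates by inclusion, and functions with the same domain
pointwise. We treat the classes of constant predicate symbols in
increasing order. For one class, consider the complete lattice of
families $I$ of total functions that are monotone in the arguments in
$\Mon$. Define
\begin{align*}
\varphi(I)_C(\vec a)=\{t\in\SN\mid{}& u_j\in\I{U_j}^I_\eta
\text{ whenever } t\to^*c\vec u,\\
&c:(\vec y:\vec U)C\vec v \text{ is a constructor and } j\in\Acc(c)\}.
\end{align*}
Here $\eta$ gives $y_k$ the term $u_k$. It gives $y_k$ the value in
$a_i$ for the first $i$ such that $y_k=v_i$, and $\top$ if there is no
such $i$.

This set is a candidate, because a neutral term reaches a constructor
term only through a $\succ$-step. By induction on a term, its
interpretation (with $\Val$ and $\El$) is monotone in the symbols and
variables that occur only positively, and antitone in those that occur
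only negatively. So, by (I1) and (I2), $\varphi$ is a monotone operator
on the lattice. We interpret the class by its least fixpoint, reached
by the usual transfinite iterates $I^\alpha$.

The \emph{stage} of $t\in I_C(\vec a)$ is the least $\alpha$ such that
$t\in I^\alpha_C(\vec a)$. It does not increase along $\to$. The stage
of a constructor term is a successor, because a supremum of candidates
adds only neutral terms to their union. Indeed, the terms of $\SN$
whose non-neutral $\to^*$-reducts all lie in the union form a candidate
that contains the union.

For primitive $C$ we have $I_C(\vec a)=\SN$. This follows by induction
on $\|t\|$, for all primitive symbols at once, since $t\to^*c\vec u$
implies $\|u_j\|<\|t\|$.

\paragraph{Defined symbols.}
A rule $F\vec l\to r$ on a predicate symbol \emph{matches} $\vec t$
with $\sigma$ if $F\vec l\sigma$ is typable and
$\vec t\approx\vec l\sigma$.

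\begin{lemma}
\label{lem-match}
In this situation, $\vec t\to^*\vec l\sigma'$ for some
$\sigma'\approx\sigma$. Moreover, the classes of $\vec t$ determine the
rule, and determine $\sigma$ up to $\approx$.
\end{lemma}

\begin{proof}
By (A4), every reduct of $\vec l\sigma$ is obtained from $\vec l$ by
replacing each occurrence of a variable $x$ with a reduct of $x\sigma$.
By confluence, $\vec t$ has a reduct of this form, and the copies of
each $x\sigma$ can be joined. This gives $\sigma'$. If
$\vec t\approx\vec l'\sigma''$ too, a common reduct of $\vec l\sigma$
and $\vec l'\sigma''$ is an instance of both linearized left-hand
sides. So the two rules coincide, and $\sigma\approx\sigma''$.\qed
\end{proof}

The value $I_F$ of a defined predicate symbol is the curried form of a
partial \emph{table} on $\alpha_F$-tuples of pairs $([t_i],S_i)$. Only
the last of the $\alpha_F$ applications can fail. We treat the
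precedence classes in increasing order, and take the least tables
closed under two clauses.
\begin{itemize}
\item If no rule matches $\vec t$, the entry is $\top$.
\item If $F\vec l\to r$ matches $\vec t$ with $\sigma$ and $r$ is clean
at $\eta$, the entry is $\I r_\eta$. Here $\eta$ gives $x$ the term
$x\sigma$. It gives $x$ the value $S_i$ for the first $i$ such that
$x=l_i$, and $\top$ if there is no such $i$.
\end{itemize}
By the General Schema, the symbols of $r$ are smaller than $F$, or
equivalent to $F$ and fully applied. Adding entries therefore does not
alter a clean evaluation of $r$. By Lemmas~\ref{lem-match}
and~\ref{lem-basic}(a), the clauses never give two results for one
entry. So the tables are obtained by adding entries transfinitely, and
the interpretation is now fixed.

\begin{lemma}
\label{lem-red}
If a predicate or kind $A$ is clean at $\eta$ and $A\to A'$, then $A'$
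is clean at $\eta$ and has the same value. For types and kinds, $\Val$
and $\El$ are preserved too.
\end{lemma}

\begin{proof}
By induction on $A$. Steps inside objects, which include all
$\cE$-steps, are covered by Lemma~\ref{lem-basic}(a). Other steps below
the root are covered by the induction hypothesis.

Let $A=([x:U]P)u$ be contracted at the root. The application does not
fail, so $P$ is clean at $\eta[x\mapsto\pr u_\eta]$, where it has the
value of $A$. We conclude by Lemma~\ref{lem-basic}(b).

Let $A=F\vec l\sigma\to r\sigma$. The entry at
$\pr{\vec l\sigma}_\eta$ exists, so it is the value of a clean
evaluation of $r$. By smallness, each predicate variable $x$ of $r$ is
some $l_i$. Hence $x\sigma$ is clean, and that evaluation gives $x$ the
value $\I{x\sigma}_\eta$. We conclude by
Lemma~\ref{lem-basic}(a,b).\qed
\end{proof}

\subsection{Soundness of typing}

A judgment $\Delta\vdash t:A$ is \emph{sound} if, for all
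$\eta\models\Delta$, both $t$ and $A$ are clean at $\eta$ and
$\pr t_\eta\in\El(A)_\eta$. A judgment of the closure is \emph{sound
over} a valuation of $\Gamma$ if the same holds for all valid
extensions of that valuation. A derivation in $\Delta,x:U$ contains one
of $\Delta\vdash U:s$, so we may count the latter among the premises of
(prod).

\begin{lemma}
\label{lem-sound}
The typing rules other than those for symbols preserve soundness, in
both senses.
\end{lemma}

\begin{proof}
The rules (ax), (var) and (weak) are immediate. The rule (app) follows
from the definitions and Lemma~\ref{lem-basic}(b). For (conv), both
types are clean, so Lemma~\ref{lem-red} gives them the same $\El$ as
their common reduct.

For (prod), cleanness is given by the premises. Map the bound variable
to a fresh variable of $\Omega$, with value $\top$. The premises then
put both components of the product in $\SN$, hence the product itself.

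For (abs), let $[x:A]b$ be the instance of the abstraction under
$\eta$. It is clean, and in $\SN$, for the same reasons. Its value lies
in $\Val((x:U)V)_\eta$ by the premise on the body. Let
$(u,S)\in\El(U)_\eta$ and $R=\I V_{\eta[x\mapsto(u,S)]}$. That premise
also gives $b\{x\mapsto u\}\in R$. We show that $([x:A']b')u'\in R$ for
all $\to^*$-reducts $A',b',u'$ of $A,b,u$, by induction on their
heights. This term is neutral. Each of its $\succ$-reducts either has
the same form with smaller heights, or is a $\to^*$-reduct of
$b\{x\mapsto u\}$.\qed
\end{proof}

\subsection{Computability of symbols}

A \emph{call} of $f$ is a valuation $\eta\models\Gamma_f$, and its
\emph{term} is $f\vec x\eta$. The call is \emph{good} if $f\vec x$ is
clean at $\eta$ and $\pr{f\vec x}_\eta\in\El(U)_\eta$. The symbol $f$
is \emph{computable} if all its calls are good. In that case (symb)
preserves soundness for $f$. This follows by unfolding the products of
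$\tau_f$, since partial applications of $f$ to terms of $\SN$ are in
$\SN$.

\begin{theorem}[First-order symbols]
\label{thm-fo}
Every $f\in\cF_1$ is computable.
\end{theorem}

\begin{proof}
The output type is interpreted by $\SN$, and Lemma~\ref{lem-alg} puts
the term of each call in $\SN$. It remains to check, for a defined
predicate symbol $F$, that the entries exist. We prove it for all
$F\vec t\in\SN$ and all values, by induction on $\|F\vec t\|$. If no
rule matches, the entry is $\top$. Otherwise
$F\vec t\to^*F\vec l\sigma\to_\cR r\sigma$ by Lemma~\ref{lem-match}. As
$r$ is algebraic over $\cF_1$, its evaluation can only fail at an entry
for a subterm of $r\sigma$. These entries exist by (N) and the
induction hypothesis.\qed
\end{proof}

\begin{lemma}[Accessibility]
\label{lem-acc}
Let $\eta$ be a call of $f\in\cF_\omega$ whose term is an instance
$f\vec l\sigma$ of the left-hand side of a rule or equation. Let
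$\eta_\Gamma$ give each $x\in\dom(\Gamma)$ the term $x\sigma$, with the
value of $x_i$ if $x=l_i\rho$ for a predicate variable $x_i$, and
$\top$ otherwise. Then:
\begin{itemize}
\item[(a)] $\pr{\vec l\rho}_{\eta_\Gamma}$ has the same classes and
values as $\eta$;
\item[(b)] $\eta_\Gamma\models\Gamma$;
\item[(c)] if $(l_i:T_i\gamma\rho)>(u\vec e:V\{\vec z\mapsto\vec e\})$
in a structural block, and $\eta'$ extends $\eta_\Gamma$ and maps
$\vec e$ into the sets $\El(\vec W)$, then $(u\vec e)\eta'$ has a
smaller stage than $l_i\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Safety and (S) show that $\eta_\Gamma$ is a valuation and give (a). By
Lemma~\ref{lem-basic}, it follows that
$l_i\sigma\in\I{T_i\gamma\rho}_{\eta_\Gamma}$, and that the values of
$\eta_\Gamma$ lie in the required sets $\Val$.

Consider an access step with
$c\vec u\sigma\in\I{C\vec v\delta\rho}_{\eta_\Gamma}$, of stage
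$\alpha+1$. By (I2) and (S), the valuation used in the definition of
$\varphi$ agrees with
$\vec y\mapsto\pr{\vec u\rho}_{\eta_\Gamma}$ in the sense of
Lemma~\ref{lem-basic}(a). The fixpoint equation thus gives
$u_j\sigma\in\I{U_j\delta\rho}_{\eta_\Gamma}$. Iterating along access
paths proves (b).

We also have $u_j\sigma\in\I{U_j}^{I^\alpha}$ at that valuation. If the
step is strictly positive, the interpretations of $\vec W$ and $\vec w$
do not depend on $\alpha$. So $u_j\sigma$, applied to elements of
$\El(\vec W)$, has stage at most $\alpha$. Iterating proves (c).\qed
\end{proof}

The \emph{rank} of a higher-order call is the precedence class of its
symbol, followed lexicographically by a measure that depends on the
class.
\begin{itemize}
\item Under (P), take the multiset of the weights of the arguments for
each block in turn, and then the multiset of all the $\|x_i\eta\|$. The
weight of an argument is its stage in a structural block, and
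$\|x_i\eta\|$ in an ordinary one.
\item Otherwise (Q) holds. Take $\|f\vec x\eta\|$, which exists by
Lemma~\ref{lem-alg}.
\end{itemize}
Ranks are well founded.

\begin{lemma}[Ranks]
\label{lem-rank}
Let $\eta$ be a higher-order call. In (b) and (c), let its term be
$f\vec l\sigma$ as in Lemma~\ref{lem-acc}.
\begin{itemize}
\item[(a)] A $\to$-step in an argument, with the values kept, yields a
call. Its rank is the same for an $\cE$-step, and smaller otherwise.
\item[(b)] For an equation $f\vec l=g\vec m$, if
$\pr{\vec m}_{\eta_\Gamma}$ is a call of $g$, then it has the rank of
$\eta$.
\item[(c)] Let $g\vec y\delta$ be a recursive call whose premises are
sound over $\eta_\Gamma$. For each valid extension $\eta'$ of
$\eta_\Gamma$, $\pr{\vec y\delta}_{\eta'}$ is a call of $g$ that is
first-order or of smaller rank.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain calls in (a) and (c) by Lemma~\ref{lem-basic}. Under (Q), all
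the comparisons are instances of (N). In (c), for example, the new term
is a subterm of $r\sigma$ or of some $m_i\sigma$.

Under (P), item (a) follows from (N), because stages do not increase
along $\to$. In (b), the same typed arguments are permuted within each
block. In (c), equal typed arguments have equal weights, and smaller
ones have smaller weights by (N) or Lemma~\ref{lem-acc}(c).\qed
\end{proof}

\begin{theorem}[Higher-order symbols]
\label{thm-ho}
Every $f\in\cF_\omega$ is computable.
\end{theorem}

\begin{proof}
Let $\eta$ be a call of $f$, with term $t$ and rank $\mu$, and assume
that all calls of smaller rank are good. Put $R=\I U_\eta$.

\emph{Step 1: the closure is sound.} Take any call of rank at most
$\mu$ whose term is an instance of the left-hand side of a rule or
equation. Then every judgment of the corresponding closure is sound
over $\eta_\Gamma$. By Lemma~\ref{lem-sound}, only the rules for
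symbols and for the variables of $\Gamma$ need checking. The variables
are covered by Lemma~\ref{lem-acc}(b). Smaller symbols are computable,
by the induction hypothesis or Theorem~\ref{thm-fo}. Recursive calls
are good, by Lemma~\ref{lem-rank}(c) and the same two facts.

\emph{Step 2: equations transport the call.} Each $t'\sim t$ is the
term of a call of rank $\mu$ whose output type is interpreted by $R$.
If $U=C\vec v$, that output type is headed by $C$, and its arguments
have the classes and values $\pr{\vec v}_\eta$. We argue by induction
on the number of $\cE$-steps. A step in an argument is covered by
Lemmas~\ref{lem-rank}(a) and~\ref{lem-basic}(a). For a step at the
root, Step~1 shows that $\pr{\vec m}_{\eta_\Gamma}$ is a call, and
Lemma~\ref{lem-rank}(b) gives its rank. The output type is preserved by
compatibility and Lemma~\ref{lem-acc}(a).

\emph{Step 3: $t\in R$.} A $\succ$-reduct of $t$ comes from a $\beta$-
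or $\cR$-step on the term of a call given by Step~2. If the step is in
an argument, the reduct is in $R$ by Lemma~\ref{lem-rank}(a) and the
induction hypothesis. If it is at the root, the reduct is in $R$ by
Step~1 and Lemma~\ref{lem-acc}(a). Hence $t\in\SN$, and $t\in R$ if $t$
is neutral.

Otherwise, $f$ is a constructor and $R=I_C\pr{\vec v}_\eta$. We check
the condition defining $\varphi$ for a reduction $t\to^*c\vec u$. If
the reduction passes through a $\succ$-reduct of $t$, the condition
holds because that reduct is in $R$. If not, $c\vec u\sim t$ is the
term of a call $\eta'$ given by Step~2, so $u_j\in\I{U_j}_{\eta'}$. By
(I2), $\eta'$ agrees on $U_j$ with the valuation used in $\varphi$.

\emph{Step 4: the value.} There is nothing to prove for an object
symbol, or for a constant predicate symbol, whose value is total. Let
$f$ be a defined predicate symbol. If no rule matches, the entry is
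$\top$. Otherwise, Lemmas~\ref{lem-match} and~\ref{lem-rank}(a) give a
call of rank at most $\mu$, with the same classes and values, whose
term is $f\vec l\sigma$. By Step~1, $r$ is clean at $\eta_\Gamma$ and
its value lies in $\Val(U\gamma\rho)_{\eta_\Gamma}=\Val(U)_\eta$. By
smallness and safety, $\eta_\Gamma$ agrees on $r$ with the valuation
used in the table. So the entry exists and has this value.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-sound} and Theorems~\ref{thm-fo} and~\ref{thm-ho},
every derivable judgment $\Delta\vdash t:A$ is sound. Rename the
variables of $\Delta$ into $\Omega$ and give them the value $\top$.
This valuation satisfies $\Delta$, so $t\in\I A\subseteq\SN$.\qed
\end{proof}

\section{Conclusion}

For first-order equations, the theorem of \cite{b03} holds under its
own conditions, read as in Section~\ref{sec-cond}. For higher-order
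equations it fails, because the General Schema does not allow rules and
equations to be checked independently of each other.

Compatibility is a sufficient repair, and we do not claim that it is
the weakest one. Conditions (P) and (Q) serve only to define the rank
and to prove Lemma~\ref{lem-rank}, so any other well-founded rank
satisfying that lemma would do. We leave open the case of associative
higher-order symbols whose rules are not algebraic.

\end{document}
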